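\documentclass{amsart}

\usepackage[hmarginratio={1:1}]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand\bA{\mathbf{A}}
\newcommand\bD{\mathbf{D}}
\newcommand\bE{\mathbf{E}}
\newcommand\cC{\mathcal{C}}
\newcommand\cK{\mathcal{K}}
\newcommand\cV{\mathcal{V}}
\newcommand\fS{\mathfrak{S}}
\newcommand\rS{\mathrm{S}}
\newcommand\Cat{\mathcal{C}at}
\newcommand\Set{\mathbf{Set}}
\newcommand\DOF{\operatorname{DOF}}
\newcommand\Mon{\operatorname{Mon}}
\newcommand\Nv{\operatorname{Nv}}
\newcommand\Sh{\operatorname{Sh}}
\newcommand\ein{\mathrel{\varepsilon}}
\newcommand\dwn{{\downarrow}}
\newcommand\id{\mathrm{id}}
\newcommand\iso{\mathrm{iso}}
\newcommand\op{\mathrm{op}}
\newcommand\pow{\mathcal{P}}
\newcommand\tm{\mathbf{1}}
\newcommand\yo{\mathrm{y}}
\newcommand\defword[1]{\textbf{#1}}
\renewcommand\phi{\varphi}

\theoremstyle{definition}
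\newtheorem{defn}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{propn}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\title{Classical set theory in 2-topoi with a single universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Helfer has shown that an elementary 2-topos satisfying an axiom of universes contains a model of intuitionistic ZF with Replacement.
We prove that one universe suffices, and that the model may be taken to be classical: every 2-topos with DOF collapses and a natural numbers object contains a model of ZFC.
The axioms provide no quantifiers over large objects; we construct them, in double-negation sheaves, from ranks and the smallness of monomorphisms.
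It follows that this theory of 2-topoi is equiconsistent with ZFC.
Under the axiom of universes, we obtain a model of Morse--Kelley set theory in every sheaf subtopos.
Finally, we show that collapses cannot be omitted: without them, every elementary topos is the topos of sets of some 2-topos. This answers a question of Helfer.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Weber \cite{Web07} introduced elementary 2-topoi in order to axiomatize the 2-category $\Cat$.
In a 2-topos $\cC$, the category of sets is represented by a \emph{discrete opfibration (DOF) classifier} $\rS$, and the DOFs that it classifies are called \emph{small}.
Helfer \cite{Hel26a} found closure conditions on the small DOFs, summarized by calling $\rS$ \emph{plentiful}, under which $\cC(\tm,\rS)$ is an elementary topos.
In \cite[Theorem~B]{Hel26b}, he went on to construct a model of intuitionistic Morse--Kelley set theory (MK), and hence of intuitionistic ZF, in the category $\DOF(\tm)$ of discrete objects of $\cC$.

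That theorem has two limitations.
First, it assumes an axiom of universes, (UA).
The universe of sets built from $\rS$ is not small, and a larger classifier is used to give a meaning to quantifiers over it.
Second, the form of intuitionistic ZF obtained is the one with Replacement, which proves neither Collection nor all the $\Pi^0_2$ theorems of classical ZF \cite{FS85}.
Our main goal is to remove both limitations.

\begin{thmA}[paraphrased]
Any 2-topos with DOF collapses and natural numbers contains a model of classical ZFC.
\end{thmA}

Let us spell out the hypotheses.
We ask that $\cC$ be \emph{corepita}, i.e., that it have certain finite limits and cores; we do not need the stronger condition of being \emph{groupoidant} assumed in \cite{Hel26b}.
We also ask that $\cC$ have \emph{DOF collapses}: every setoidal opfibration (SOF) is equivalent to a DOF.
This is one of the clauses of (UA).
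It provides no further classifiers, and serves only to compensate for working with strict 2-categories; in the fully weak setting, SOFs and DOFs are not distinguished \cite[\S1.3]{Hel26a}.

\begin{thmA}[see \S\ref{subsec:axioms}]
Let $\cC$ be a corepita 2-category with DOF collapses, and $\rS$ a plentiful DOF classifier.
Then the category of $\neg\neg$-sheaves in $\DOF(\tm)$ contains a structure $(\cV,\varepsilon)$ in which all first-order formulas have an interpretation, and which satisfies classical logic and the axioms of ZF other than Infinity, including Collection.
If $\cC(\tm,\rS)$ has a natural numbers object (NNO), then $\cV$ satisfies Infinity as well, and a subobject of $\cV$ is a model of ZFC.
\end{thmA}

The interpretation is the usual one of categorical logic, with quantifiers given by adjoints to pullback; the existence of these adjoints is part of the assertion.
The model is nondegenerate whenever $\cC(\tm,\rS)$ is.
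When (UA) is available, the same construction gives the following, of which the case $j=\id$ contains Helfer's theorem.

\begin{thmB}[see \S\ref{subsec:axioms}]
Let $\cC$ be a corepita 2-category satisfying (UA).
For every Lawvere--Tierney topology $j$ on the topos $\DOF(\tm)$, the topos of $j$-sheaves contains a model of MK.
In particular, the $\neg\neg$-sheaves contain a model of classical MK.
\end{thmB}

Our second goal is to show that Theorem~A is sharp.
As far as consistency strength is concerned, its conclusion cannot be improved:

\begin{thmC}[see \S\ref{subsec:strength}]
Let $\mathrm{T}$ be the first-order theory of a corepita 2-category $\cC$ with DOF collapses and a plentiful DOF classifier $\rS$ such that $\cC(\tm,\rS)$ is nondegenerate and has an NNO.
\begin{enumerate}[(i)]
\item Both $\mathrm{T}$ and $\mathrm{T}+{}$``$\cC$ is groupoidant'' are equiconsistent with ZFC.
\item In any model of $\mathrm{T}$, every $\Pi^0_2$ theorem of ZFC holds in the topos $\cC(\tm,\rS)$ itself.
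\end{enumerate}
\end{thmC}

Nor can the hypothesis on collapses be dropped:

\begin{thmD}[see \S\ref{subsec:no-collapses}]
For every small elementary topos $\bE$, there is a groupoidant 2-category $\cC$ with a plentiful DOF classifier $\rS$ such that $\cC(\tm,\rS)\simeq\bE$ and every DOF in $\cC$ is small.
\end{thmD}

\subsection{Quantifiers from ranks}
Like Helfer, we take $\cV$ to classify pointed extensional well-founded relations, a construction which goes back to \cite{Col73,Mit72,Osi74}; see also \cite{Shu19}.
The difficulty is that the category containing $\cV$ is not a topos, and is not even assumed to have images.
In algebraic set theory \cite{JM95}, quantifiers over classes are supplied by the axioms, and in \cite{Shu10}, the representability of unbounded formulas is an axiom schema.
We have neither.

What we do have is that monomorphisms are small.
If $\phi(u,x)$ has at most one solution $x$ for each $u$, then its projection is a monomorphism, so that $\exists x.\,\phi$ makes sense.
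This turns out to be enough to construct the levels $V_\alpha$ of the cumulative hierarchy.
Classically, \emph{every} existential statement can then be converted into one with a unique witness, namely the least level containing a solution.
Passing to the least level is Scott's trick \cite{Sco55}, and it is the standard way of deducing Collection from Replacement.
Our observation is that it also produces the quantifiers themselves.

It is interesting to compare this with Carneiro's recent proof \cite{Car26} of the consistency of ZF in type theory.
There, excluded middle and large quantifiers are given, and definite descriptions are missing.
Here it is the other way around.

\subsection{Classical logic from sheaves}
To speak of least levels we need excluded middle, which we obtain by passing to $\neg\neg$-sheaves.
Friedman's double-negation interpretation of ZF \cite{Fri73} relies on Collection in the ambient theory, as does the treatment of sheaves in \cite{JM95}; see also \cite{AGLW09}.
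We use instead that the classifier of small well-founded relations \emph{in sheaves} is already a sheaf.
This is an analogue of the theorem of Rijke, Shulman and Spitters \cite{RSS20} that the universe of modal types for an accessible lex modality is modal.
In homotopy type theory, excluded middle is known to make the cumulative hierarchy a model of ZF (see \cite[\S10.5]{UF13} and \cite[\S1]{Car26}), but there, again, large quantifiers are part of the language.

\subsection{Which topoi occur}
The question closing \cite[\S1.3]{Hel26b} asks whether every elementary topos is of the form $\cC(\tm,\rS)$ with $\cC$ groupoidant and $\rS$ plentiful.
Theorem~D says that it is.
By Theorem~C, the answer becomes negative once DOF collapses are required: the free topos with an NNO is then a counterexample.
The analogous question for categories of classes, in which not all monomorphisms need be small, is treated in \cite{ABSS14}.

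Theorem~D also bears on Helfer's paradox \cite[Theorem~A]{Hel26b}, according to which a groupoidant 2-category in which every SOF is small is trivial.
It shows that ``SOF'' cannot be replaced there by ``DOF''.

\section{Preliminaries}
We compose morphisms in the usual right-to-left order, and refer to \cite{Joh02} for topos theory.

\subsection{2-topoi}
We use the definitions of \cite[\S2.2]{Hel26b}, which we summarize.
A morphism $p$ of a 2-category $\cC$ is an \defword{isofibration}, a \defword{DOF} or a \defword{SOF} if each functor $\cC(A,p)$ is one.
An object $X$ is \defword{groupoidal}, \defword{setoidal} or \defword{discrete} if each $\cC(A,X)$ is a groupoid, a groupoid which is a preorder, or a discrete category.
We call $\cC$ \defword{corepita} if it has a strict terminal object, strict pullbacks of isofibrations, strict arrow objects $X^\to$, and cores $X^\iso$.
It \defword{has DOF collapses} if every SOF is equivalent over its codomain to a DOF.
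For Theorem~A, we need this only over $\tm$, where it says that setoidal objects are equivalent to discrete ones.

A DOF $\rS_*\to\rS$ makes $\rS$ a \defword{DOF classifier} if pulling it back gives fully faithful functors $\cC(A,\rS)\to\DOF(A)$.
The essential image $\DOF_\rS(A)$ consists of the \defword{small} DOFs.
The classifier is \defword{plentiful} if monic DOFs are small, small DOFs are closed under composition, and the codomain morphism $\Mon(\rS)^\iso\to\rS^\iso$ is equivalent over $\rS^\iso$ to a small DOF; here $\Mon(\rS)$ classifies the stably monic 2-cells into $\rS$.
Axiom \defword{(UA)} says that $\cC$ has DOF collapses, and that any two DOFs are small for a common plentiful classifier.

The remaining notions are needed only for our examples.
A \defword{complete congruence} is an internal category $C$ with $C_0,C_1,C_2$ groupoidal, such that $C_1\to C_0\times C_0$ is a DOF and the morphism from $C_0$ to the object $C_{\cong}$ of invertible arrows is an equivalence.
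The \defword{nerve} $\Nv(X)$, with terms $(X^{[k]})^\iso$, is an example.
A corepita $\cC$ is \defword{groupoidant} if every object is the quotient of its nerve, and every complete congruence is isomorphic to a nerve.

We take the following theorem as given.

\begin{thm}[{\cite[Theorems~5.4.6 and~5.4.7]{Hel26a}; see also \cite[\S2.2]{Hel26b}}]\label{thm:internal-topos}
Let $\cC$ be corepita and $\rS$ plentiful.
Then $\DOF_\rS(A)$ is a topos for every groupoidal $A$, and pullback along any morphism between groupoidal objects is logical.
If $\cC$ satisfies (UA), then $\DOF(\tm)$ is a topos, and the inclusion of $\DOF_\rS(\tm)$ is logical.
\end{thm}

\subsection{Well-founded relations}
Work in the internal logic of a topos, and let $X$ be an object with a binary relation $\prec$.
If $x'\prec x$, we call $x'$ a \emph{predecessor} of $x$.
We call $X$ \defword{extensional} if elements with the same predecessors are equal.
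A subset is \emph{inductive} if it contains $x$ whenever it contains all predecessors of $x$, and $X$ is \defword{well-founded} if its only inductive subset is $X$.
We abbreviate ``extensional and well-founded'' to \defword{ewf}.

Write $\dwn x$ for the least subset containing $x$ and closed under predecessors.
An \defword{hs-object} is an ewf object $X$ with a global element $t$, its \emph{top}, such that $\dwn t=X$.
Isomorphisms of hs-objects are required to preserve the top.
A morphism $f\colon X\to Y$ is \defword{initial} if, for each $x$, it maps the predecessors of $x$ onto the predecessors of $f(x)$.

\begin{lem}\label{lem:graphs}
The following hold in any topos.
\begin{enumerate}[(a)]
\item Initial morphisms compose, and there is at most one from a well-founded object to an extensional one. In particular, hs-objects have no nontrivial automorphisms.
\item If $X$ is ewf and $x$ is a global element, then $\dwn x$ is an hs-object with top $x$, and its inclusion is initial. An initial morphism $f$ between ewf objects restricts to an isomorphism $\dwn x\cong\dwn f(x)$.
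\item Every well-founded object has an initial morphism to an ewf object.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) and (b), see \cite[\S3.3]{Hel26b}.
For (c), we use the familiar quotient by bisimilarity \cite{Acz88,Shu19}.
A \emph{bisimulation} on $X$ is a relation $\sim$ such that, whenever $x\sim y$, each $x'\prec x$ has some $y'\prec y$ with $x'\sim y'$, and each $y'\prec y$ has some such $x'\prec x$.
The union $\sim$ of all bisimulations is a bisimulation and an equivalence relation.
Give $X/{\sim}$ the image of $\prec$; then the quotient map $q$ is initial.
If $q(x)$ and $q(y)$ have the same predecessors, then adding $(x,y)$ to $\sim$ gives a bisimulation, so $q(x)=q(y)$.
Finally, the preimage under $q$ of an inductive subset is inductive, so $X/{\sim}$ is well-founded.
\end{proof}

\section{Universes of sheaves in 2-topoi}
Helfer calls a suitable class of small morphisms in a topos a \emph{topoculus}.
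In this section, we extend this notion to categories with only finite limits, show that it passes to sheaves, and construct the classifier $\cV$.

\subsection{Topoculi on finitely complete categories}
\begin{defn}
A \defword{topoculus} on a finitely complete category $\bD$ is a class $\fS$ of morphisms, called \defword{small}, such that:
\begin{enumerate}[(i)]
\item $\fS$ contains the monomorphisms and is closed under composition and pullback;
\item the full subcategory $\fS_U\subset\bD/U$ of small morphisms is a topos for each $U$, and every pullback functor $\fS_U\to\fS_{U'}$ is logical.
\end{enumerate}
It is \defword{Boolean} if $\fS_\tm$, and hence every $\fS_U$, is Boolean.
An \defword{hs-classifier} is an object $\cV\in\bD$ representing the functor which sends $U$ to the set of isomorphism classes of hs-objects in $\fS_U$.
\end{defn}

If a composite $X\to Y\to U$ is small, then so is $X\to Y$, since it factors as $X\rightarrowtail X\times_UY\to Y$.
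Hence $\fS_U/X=\fS_X$ for $X\in\fS_U$.
Also, $\fS_U$ is closed under finite limits in $\bD/U$, and $X$ has the same subobjects in $\fS_U$ as in $\bD$.
A topoculus on $\bD$ induces one on each slice $\bD/I$.

We call the subobjects of $U$ \defword{predicates} on $U$, and write them as $\phi(u)$.
The following operations on predicates are available.
\begin{enumerate}[label=(P\arabic*)]
\item The predicates on $U$ are the subterminal objects of $\fS_U$. They therefore form a Heyting algebra, whose operations are preserved by pullback. Equality is a predicate on $U\times U$.
\item If $A\to U$ is small, we think of it as a family $(A_u)$. Pullback along it has both adjoints, written $\exists i\in A_u$ and $\forall i\in A_u$. These commute with pullback along any $U'\to U$, since that functor is logical.
\item\label{P3} If $\phi(u,y)$ is a \emph{single-valued} predicate on $U\times Y$, meaning that $\phi(u,y)\wedge\phi(u,y')$ entails $y=y'$, then its projection to $U$ is monic. Thus $\phi$ is the graph of a morphism to $Y$ from a predicate on $U$, its \emph{domain}.
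\end{enumerate}
By the usual adjunction arguments, these operations obey the rules of intuitionistic logic, or of classical logic if $\fS$ is Boolean.
We reason informally in this logic, imposing a hypothesis by passing to the subobject it defines.
The one restriction is that a variable which does not range over a small family may only be left free, or be eliminated by \ref{P3}.

For example, morphisms into any $Y\in\bD$ can be defined by cases.
Given a finite, possibly empty, coproduct $A=\coprod A_k$ in $\fS_U$ and morphisms $A_k\to Y$, the disjunction of their graphs is single-valued, and its domain is $A$.

\subsection{Sheaves}
Let $j$ be a Lawvere--Tierney topology on $\fS_\tm$.
It pulls back to a topology on each $\fS_U$, which we also denote by $j$.
A monomorphism $A\rightarrowtail U$ in $\bD$ is \defword{dense} if it is $j$-dense as a subterminal object of $\fS_U$.
An object $Y$ is a \defword{sheaf} if $\bD(U,Y)\to\bD(A,Y)$ is bijective for all dense $A\rightarrowtail U$.
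The sheaves form a full subcategory $\bD_j$, closed under finite limits.

\begin{propn}\label{propn:sheaves}
The small morphisms between sheaves form a topoculus on $\bD_j$, whose topos of small objects over $U$ is $\Sh_j(\fS_U)$.
\end{propn}

\begin{proof}
Condition (i) is inherited from $\bD$.
Let $U$ be a sheaf and $f\colon X\to U$ small.
Then $X$ is a sheaf if and only if $f$ is right orthogonal to all dense monomorphisms.
This implies that $f$ is a $j$-sheaf in $\fS_U$, since the dense monomorphisms of $\fS_U$ are dense in $\bD$.
Conversely, suppose that $f$ is a $j$-sheaf in $\fS_U$, and consider a commutative square from a dense $A\rightarrowtail B$ to $f$.
The pullback of $f$ to $\fS_B$ is a $j$-sheaf, because pullback is logical.
Its given section over $A$ thus extends uniquely to $B$, as required.

Finally, the power object of $X$ in $\Sh_j(\fS_U)$ is the exponential $\Omega_j^X$ computed in $\fS_U$.
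It is therefore preserved by pullback, as are finite limits.
\end{proof}

\subsection{The classifier}
Let $\cC$ be corepita with a plentiful classifier $\rS$, and put $\bD=\DOF(\tm)$.
Every morphism between discrete objects is a DOF, and every DOF over a discrete object has discrete domain.
Hence $\bD$ has finite limits, computed as in $\cC$, and its monomorphisms are monic in $\cC$.
By Theorem~\ref{thm:internal-topos}, the small DOFs form a topoculus $\fS$ on $\bD$, with $\fS_U=\DOF_\rS(U)$.

\begin{propn}\label{propn:classifier}
Suppose that $\cC$ has DOF collapses.
For every $I\in\bD$ and every topology $j$ on $\fS_I$, the topoculus on $(\bD/I)_j$ has an hs-classifier.
\end{propn}

\begin{proof}
See \S\ref{proof:classifier}.
\end{proof}

\section{The universe is a model of classical set theory}
Until the proofs of Theorems~A and~B, we fix a topoculus $\fS$ on an arbitrary finitely complete category $\bD$, with an hs-classifier $\cV$.
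We call the generalized elements of $\cV$ \emph{sets}.

\subsection{Set formation and induction}
In the next proposition, the smallness assertion makes the bounded quantifiers $\forall y\ein a$ and $\exists y\ein a$ available.
In particular, ``$a\subseteq b$'' and ``$a$ is transitive'' are predicates.

\begin{propn}\label{propn:sets}
There is a predicate $y\ein a$ on $\cV\times\cV$, whose projection to the variable $a$ is small, with the following properties.
\begin{enumerate}[(i)]
\item For any small $A\to U$ and any $f\colon A\to\cV$, there is a morphism $U\to\cV$, written $u\mapsto\{f(i)\mid i\in A_u\}$, such that
\[
y\ein\{f(i)\mid i\in A_u\}\ \leftrightarrow\ \exists i\in A_u.\ y=f(i).
\]
\item If $a\subseteq b$ and $b\subseteq a$, then $a=b$.
\item There is $\tau\colon\cV\to\cV$ such that $\tau(a)$ is the least transitive set with $a$ as an element. Moreover, for every predicate $\phi(u,x)$ on any $U\times\cV$,
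\[
\Big(\forall x\ein\tau(a).\ \big(\forall y\ein x.\ \phi(u,y)\big)\to\phi(u,x)\Big)\ \to\ \phi(u,a).
\]
\item If $\fS_\tm$ has an NNO $N$, there is a monomorphism $\nu\colon N\to\cV$ with $\nu(n)=\{\nu(m)\mid m<n\}$.
\end{enumerate}
\end{propn}

\begin{proof}
See \S\ref{proof:sets}.
\end{proof}

By (iii), we may use $\varepsilon$-induction for any predicate, with arbitrary parameters.

\begin{cor}\label{cor:operations}
The operations $\emptyset$, $\{a,b\}$, $\bigcup a$, $\pow(a)$, and $\{y\ein a\mid\phi(u,y)\}$ for any predicate $\phi$, are given by morphisms to $\cV$, and their values have the expected elements.
If $\fS_\tm$ has an NNO, then $\omega=\{\nu(n)\mid n\in N\}$ contains $\emptyset$, is closed under $x\mapsto x\cup\{x\}$, and satisfies induction for all predicates.
\end{cor}

\begin{proof}
For the empty set and pairs, apply (i) to a family defined by cases.
For unions, use the family of pairs $(z,y)$ with $z\ein y\ein a$, which is small over $a$ by composition.
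For separation, use the evident subobject of the family of elements of $a$.

For $\pow(a)$, let $s$ range over the power object in $\fS_\cV$ of the family of elements of $a$.
Apply (i) once to form $b(s)=\{y\mid y\in s\}$, and again to form the set of all $b(s)$.
Each $b(s)$ is a subset of $a$.
Conversely, if $z\subseteq a$, then $z=b(s)$ by (ii), where $s$ classifies the predicate $y\ein z$.

The assertions about $\omega$ follow from (iv), since the logical functors $\fS_\tm\to\fS_U$ preserve the NNO.
\end{proof}

\subsection{Levels and quantifiers}
We next construct the operation which, in ordinary set theory, sends $x$ to $V_{\operatorname{rank}x}$.

\begin{propn}\label{propn:levels}
There is a morphism $\ell\colon\cV\to\cV$ such that
\[
\ell(x)=\bigcup\{\pow(\ell(y))\mid y\ein x\},\qquad x\subseteq\ell(x),\qquad\ell(\ell(x))=\ell(x).
\]
If $\fS$ is Boolean, then for all $x$ and $y$, either $\ell(x)\subseteq\ell(y)$ or $\ell(y)\ein\ell(x)$.
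\end{propn}

\begin{proof}
See \S\ref{proof:levels}.
\end{proof}

\begin{thm}\label{thm:quantifiers}
Suppose that $\fS$ is Boolean, and let $\phi(u,x)$ be a predicate on $U\times\cV$.
There are a predicate $E$ on $U$ and a morphism $r\colon E\to\cV$ such that:
\begin{enumerate}[(a)]
\item $\phi(u,x)$ entails $E(u)$;
\item $\exists x\ein r(u).\ \phi(u,x)$ holds on $E$.
\end{enumerate}
Consequently, pullback of predicates along $U\times\cV\to U$ has a left and a right adjoint, and these commute with pullback along every $U'\to U$.
\end{thm}

\begin{proof}
Consider the predicates
\begin{align*}
\psi(u,a)&\ :\Leftrightarrow\ a=\ell(a)\ \wedge\ \exists x\ein a.\ \phi(u,x),\\
\mu(u,a)&\ :\Leftrightarrow\ \psi(u,a)\ \wedge\ \forall b\ein a.\ \neg\psi(u,b).
\end{align*}
Suppose $\mu(u,a)$ and $\mu(u,b)$.
Then $\neg(b\ein a)$, and $a$ and $b$ are fixed by $\ell$, so Proposition~\ref{propn:levels} gives $a\subseteq b$.
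Symmetrically $b\subseteq a$, so $a=b$.
By \ref{P3}, $\mu$ is thus the graph of a morphism $r\colon E\to\cV$, and (b) holds by construction.

For (a), assume $\phi(u,x)$, and put $a=\ell(\{x\})$.
Then $x\ein a$ and $a=\ell(a)$, so $\psi(u,a)$.
The contrapositive of Proposition~\ref{propn:sets}(iii), applied to $\neg\psi$, gives $\exists a'\ein\tau(a).\ \mu(u,a')$.
Hence $E(u)$.

Now let $\chi$ be a predicate on $U$.
If $E\le\chi$, then $\phi(u,x)$ entails $\chi(u)$ by (a), and the converse holds by (b).
So $E$ is the value at $\phi$ of a left adjoint $\exists$.
Properties (a) and (b) are preserved by pullback along $U'\to U$, so $\exists$ commutes with pullback.
Since predicates form Boolean algebras, $\neg\exists\neg$ is a right adjoint with the same property.
\end{proof}

\subsection{The axioms}\label{subsec:axioms}
\begin{thm}\label{thm:zf}
If $\fS$ is Boolean, then $(\cV,\varepsilon)$ is a model of classical ZF without Infinity, with Collection and $\varepsilon$-induction.
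If $\fS_\tm$ has an NNO, it also satisfies Infinity.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:quantifiers}, every first-order formula defines a predicate on a power of $\cV$, and classical first-order logic is sound for this interpretation.
By uniqueness of adjoints, bounded quantifiers keep their previous meaning.
Proposition~\ref{propn:sets} and Corollary~\ref{cor:operations} apply to all predicates, and so give every axiom except Collection and Replacement.

For Collection, apply Theorem~\ref{thm:quantifiers} to the last variable of a formula $\phi(u,x,y)$, obtaining $E(u,x)$ and $r$.
The family of those $x\ein a$ with $E(u,x)$ is small over $(u,a)$, so we may form
\[
b=\bigcup\{r(u,x)\mid x\ein a\wedge E(u,x)\}.
\]
If $x\ein a$ and $\exists y.\,\phi(u,x,y)$, then $\exists y\ein b.\ \phi(u,x,y)$, as required.
Replacement follows from Collection and Separation.
\end{proof}

\begin{proof}[Proof of Theorem~A]
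By Propositions~\ref{propn:sheaves} and~\ref{propn:classifier}, $\DOF(\tm)_{\neg\neg}$ has a topoculus with an hs-classifier $\cV$.
Its topos of small objects is equivalent to $\Sh_{\neg\neg}(\cC(\tm,\rS))$.
This topos is Boolean, is nondegenerate if $\cC(\tm,\rS)$ is, and has an NNO if $\cC(\tm,\rS)$ does.
Now apply Theorem~\ref{thm:zf}.
When Infinity holds, the formula ``$x$ is constructible'' defines a subobject of $\cV$, which satisfies ZFC by G\"odel's theorem and soundness.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Here $\bD=\DOF(\tm)$ is a topos.
Take any plentiful classifier, and its hs-classifier for the identity topology.
The endomorphism $x\mapsto\{x\}$ of the latter is monic, with image disjoint from $\emptyset$.
Hence $\bD$ has an NNO \cite[\S D5.1]{Joh02}.
By (UA), we may choose a plentiful $\rS$ for which the NNO is small.

Since $\fS_\tm\subset\bD$ is logical, $j$ is a topology on $\fS_\tm$, and $\bD_j=\Sh_j(\bD)$.
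Let $\cV$ be the hs-classifier in $\bD_j$.
As in \cite[\S5.3]{Hel26b}, interpret classes by the power object of $\cV$ in this topos.
Extensionality and Comprehension for classes hold in any topos.
The remaining axioms except Replacement follow from Proposition~\ref{propn:sets} and Corollary~\ref{cor:operations}, which do not assume that $\fS$ is Boolean, and which allow classes as parameters.
For Replacement, a single-valued relation is by \ref{P3} the graph of a morphism.
Restrict this morphism to those elements of the given set which lie in its domain, and apply Proposition~\ref{propn:sets}(i).
\end{proof}

\section{The strength of the 2-topos axioms}
\subsection{With collapses}\label{subsec:strength}
Let GBC be G\"odel--Bernays class theory with global choice.
It is conservative over ZFC \cite{Fel71}.

\begin{propn}\label{propn:gbc}
GBC proves that the 2-category of class-sized categories is groupoidant and has DOF collapses, and that $\Set$ is a plentiful DOF classifier in it.
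\end{propn}

\begin{proof}
See \S\ref{proof:gbc}.
\end{proof}

\begin{proof}[Proof of Theorem~C]
(i) Proposition~\ref{propn:gbc} interprets the stronger of the two theories in GBC.
Conversely, for any given finite set of formulas, the proof of Theorem~A uses finitely many elementary constructions, and can be carried out in $\mathrm{T}$.
It turns a derivation of a contradiction in ZFC into a proof in $\mathrm{T}$ that $\cC(\tm,\rS)$ is degenerate.

(ii) We use the topos-theoretic form of Friedman's translation \cite{Fri78}.
Suppose that ZFC proves $\forall n\,\exists m.\ f(n,m)=0$, with $f$ primitive recursive.
By relativization to $L$, so does ZF.
Let $\bD=\DOF(\tm)$, let $N$ be the NNO of $\fS_\tm$, and let $p$ be the predicate $\exists m.\ f(n,m)=0$ on $N$.
On $\fS_N$, consider the quasi-closed topology
\[
j(q)=\big((q\to p)\to p\big).
\]
The topos $\Sh_j(\fS_N)$ is Boolean, and its least subterminal object is $p$ \cite[\S A4.5]{Joh02}.
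By Proposition~\ref{propn:classifier} and Theorem~\ref{thm:zf}, $(\bD/N)_j$ contains a model of ZF.
The morphism $\nu$ identifies the natural numbers of this model with the NNO of $\Sh_j(\fS_N)$.
It identifies the two interpretations of $f$ as well, since both satisfy the recursion equations.
So $\exists m.\ f(n,m)=0$ is true in $\Sh_j(\fS_N)$ for the generic $n$.

On the other hand, sheafification preserves finite limits, images and the NNO.
The truth value of this formula is therefore $j(p)=p$.
Hence $p$ is all of $N$, as desired.
\end{proof}

\begin{cor}
The free topos with an NNO is not equivalent to $\cC(\tm,\rS)$ for any plentiful classifier $\rS$ in a corepita 2-category with DOF collapses.
\end{cor}

\begin{proof}
The sentences true in the free topos are the theorems of intuitionistic higher-order arithmetic \cite{LS86}.
The consistency of that theory is a $\Pi^0_1$ theorem of ZFC, and by G\"odel's second incompleteness theorem it is not among them.
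\end{proof}

\subsection{Without collapses}\label{subsec:no-collapses}
We now construct the 2-category of Theorem~D.
Fix a small topos $\bE$.
Let $\cK$ be the 2-category of strict functors $\bE^\op\to\Cat$ with small values, strict natural transformations, and modifications.
We write $\yo I$ for the representable objects of $\cK$, and $X^\iso$ for the pointwise core of $X$.

The natural candidate for $\rS$ is a strict version of $I\mapsto\bE/I$.
It classifies the DOFs with representable fibres, and so is not plentiful in $\cK$, since most monomorphisms are not of this kind.
We remedy this by making it harder to be a DOF.
We attach to each object some extra data, which 1-cells must act on but which 2-cells ignore.
A DOF will have to be invertible on the extra data, and this will force its fibres to be representable.

Call a morphism of pseudofunctors $\bE^\op\to\mathbf{Gpd}$ \defword{representable} if its pseudo-pullback along each morphism from some $\yo I$ is equivalent to some $\yo I'$.
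Let $\bA$ be the pseudofunctor sending $I$ to the groupoid of abelian group objects in $\bE/I$.

\begin{defn}
An object $X\in\cK$ is \defword{locally small} if, for $x,x'\in X(I)$, the presheaf $g\mapsto\operatorname{Hom}(g^*x,g^*x')$ on $\bE/I$ is representable.
A \defword{padding} of $X$ is a presheaf $J$ of abelian groups on the Grothendieck construction of $X^\iso$ such that, for each $x\in X(I)$, the presheaf $g\mapsto J(g^*x)$ on $\bE/I$ is representable.
It thus determines a morphism $J\colon X^\iso\to\bA$.
The pair $(X,J)$ is \defword{admissible} if $X$ is locally small and this morphism is representable.

The 2-category $\cC_\bE$ has the admissible pairs as objects.
A 1-cell $(X,J_X)\to(Y,J_Y)$ is a pair $(f,\lambda)$, with $f\colon X\to Y$ in $\cK$ and $\lambda\colon J_X\to f^*J_Y$ a homomorphism.
A 2-cell $(f,\lambda)\Rightarrow(f',\lambda')$ is any 2-cell $f\Rightarrow f'$ in $\cK$.
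\end{defn}

Theorem~D now follows from:

\begin{propn}\label{propn:padded}
The 2-category $\cC_\bE$ is groupoidant.
It has a plentiful DOF classifier $\rS$ for which every DOF is small, and $\cC_\bE(\tm,\rS)\simeq\bE$.
\end{propn}

\begin{proof}
See \S\ref{proof:padded}.
\end{proof}

In particular, $\DOF(\tm)\simeq\bE$ in this 2-category.
Taking $\bE$ to be the topos of finite sets, we see that Theorem~A fails without DOF collapses.
Taking the free topos with an NNO, we see that Theorem~C(ii) fails as well.

\appendix
\section{Proofs}
We collect here the proofs postponed above, in the order of the statements.

\subsection{Proof of Proposition~\ref{propn:classifier}: existence of the classifier}\label{proof:classifier}
The object $G=I\times\rS^\iso$ is groupoidal.
In the topos $\DOF_\rS(G)$, we have the object $X$ classified by $G\to\rS$, and the pullback of the topology $j$.
In this topos, let $W\subseteq\Omega^{X\times X}\times X$ be the object of pairs $(\prec,t)$ such that:
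\begin{itemize}
\item $X$ is a $j$-sheaf, and $\prec$ is $j$-closed and extensional;
\item every $j$-closed inductive subset of $X$ is all of $X$;
\item every $j$-closed subset containing $t$ and closed under predecessors is all of $X$.
\end{itemize}
These internal conditions say that $(X,\prec,t)$ is an hs-object in $j$-sheaves.
As an object of $\cC$, $W$ is groupoidal, since it has a DOF to $G$.

Let $A$ be groupoidal.
A morphism $A\to W$ consists of a morphism $g=(u,f)\colon A\to G$ and a global element of $g^*W$.
Since $g^*$ is logical, the latter is the structure of an hs-object in $u^*j$-sheaves on $g^*X$.
As $I$ is discrete and $\rS$ is a DOF classifier, a 2-cell $g\Rightarrow g'$ requires $u=u'$, and then amounts to an isomorphism $g^*X\cong g'^*X$.
Lifting the 2-cell along DOFs gives a natural isomorphism $g^*\cong g'^*$ with this component at $X$.
By naturality with respect to projections and the membership relation, its component at $W$ is transport of structure.
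Thus $\cC(A,W)$ is equivalent, naturally in $A$, to the groupoid of pairs consisting of a morphism $u\colon A\to I$ and an hs-object in $\Sh_{u^*j}(\DOF_\rS(A))$.

By Lemma~\ref{lem:graphs}(a), this groupoid is a preorder.
Take $A=W^\to\times_{W\times W}W^\to$, which is groupoidal and carries the universal parallel pair of 2-cells into $W$.
These two 2-cells are then equal, so $W$ is setoidal.
Let $\cV$ be a discrete object equivalent to $W$, with the induced morphism to $I$.
For $U\in\bD/I$, the morphisms $U\to\cV$ over $I$ correspond naturally to the isomorphism classes of hs-objects in $\Sh_j(\fS_U)$.

It remains to see that $\cV$ is a sheaf.
Let $A\rightarrowtail U$ be dense in $\bD/I$.
Then $\fS_A=\fS_U/A$, so $\Sh_j(\fS_A)$ is equivalent to the slice of $\Sh_j(\fS_U)$ over the sheafification of $A$, which is terminal.
Hence pullback $\Sh_j(\fS_U)\to\Sh_j(\fS_A)$ is an equivalence, and is bijective on isomorphism classes of hs-objects.
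So $\cV$ is a sheaf, and by Proposition~\ref{propn:sheaves} it is an hs-classifier in $(\bD/I)_j$.
\qed

\subsection{Proof of Proposition~\ref{propn:sets}: set formation and induction}\label{proof:sets}
Write $(T_a,\prec,t_a)$, for $a\in\cV$, for the universal hs-object $T\in\fS_\cV$.

We first construct the analogue of the Mostowski collapse.
If $X$ is an ewf object of $\fS_U$, its pullback to $\fS_X$ has a generic global element $x$.
Let $c_X\colon X\to\cV$ classify the hs-object $\dwn x$.
Since pullback is logical, $c_X(x)$ classifies $\dwn x$ for every generalized element $x$ of $X$; in particular, $c$ is compatible with change of base.
We have:
\begin{enumerate}[(1)]
\item $c_Y(f(x))=c_X(x)$ for every initial $f\colon X\to Y$ between ewf objects;
\item $c_T(t_a)=a$;
\item if $x,x'\in X_u$ and $c_X(x)=c_X(x')$, then $x=x'$.
\end{enumerate}
Here (1) follows from Lemma~\ref{lem:graphs}(b), and (2) holds since $\dwn t_a=T_a$.
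For (3), an isomorphism $\dwn x\cong\dwn x'$ sends $x$ to $x'$, and commutes with the inclusions into $X_u$ by Lemma~\ref{lem:graphs}(a).

Define
\[
y\ein a\ :\Leftrightarrow\ \exists s\in T_a.\ s\prec t_a\wedge y=c_T(s).
\]
By (3), this predicate is isomorphic, over the variable $a$, to a subobject of $T$.
So its projection is small.
For any ewf $X$, the initial morphism $T_{c_X(x)}\cong\dwn x\to X$ sends the top to $x$.
Hence (1) gives
\begin{equation}\label{eq:collapse}\tag{4}
y\ein c_X(x)\ \leftrightarrow\ \exists x'\prec x.\ y=c_X(x').
\end{equation}

(i) The composite $f^*T\to A\to U$ is small.
As an object of the topos $\fS_U$, it is the sum $\sum_{i\in A}T_{f(i)}$ of a family of well-founded objects.
It is thus well-founded for the union of their relations.
Form
\[
Z=\Big(\sum_{i\in A}T_{f(i)}\Big)+\{*\},
\]
and let the predecessors of $*$ be the tops $t_i$ of the summands.
Then $Z$ is well-founded, since an inductive subset contains every summand, and therefore $*$.
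By Lemma~\ref{lem:graphs}(c), there is an initial $q\colon Z\to X$ with $X$ ewf.
Each composite $T_{f(i)}\to Z\to X$ is initial, so $c_X(q(t_i))=f(i)$ by (1) and (2).
The predecessors of $q(*)$ are exactly the elements $q(t_i)$.
By \eqref{eq:collapse}, the morphism $c_X(q(*))\colon U\to\cV$ has the required property.

(ii) Work over the predicate $a\subseteq b\wedge b\subseteq a$.
Take an initial $q\colon T_a+T_b\to X$ with $X$ ewf.
Then $c_X(q(t_a))=a$ and $c_X(q(t_b))=b$.
By \eqref{eq:collapse} and (3), $q(t_a)$ and $q(t_b)$ have the same predecessors.
They are therefore equal, and so $a=b$.

(iii) Put $\tau(a)=\{c_T(s)\mid s\in T_a\}$.
It contains $a$ by (2), and is transitive by \eqref{eq:collapse}.
If $z$ is transitive and $a\ein z$, then $\{s\in T_a\mid c_T(s)\ein z\}$ contains $t_a$ and is closed under predecessors.
It is thus all of $T_a$, so $\tau(a)\subseteq z$.
Finally, under the hypothesis of the displayed implication, $\{s\in T_a\mid\phi(u,c_T(s))\}$ is inductive by \eqref{eq:collapse}.
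Hence it contains $t_a$, which means that $\phi(u,a)$.

(iv) The object $(N,<)$ is ewf. Take $\nu=c_N$, and apply (3), \eqref{eq:collapse} and (ii).
\qed

\subsection{Proof of Proposition~\ref{propn:levels}: the cumulative hierarchy}\label{proof:levels}
This is the usual proof by recursion, arranged so that each induction is over a predicate.

Use Kuratowski pairs.
The domain of a set $g$ and its value at $x$ are given by morphisms, since they can be obtained from $\bigcup\bigcup g$ by separation and union.
Call $g$ an \emph{attempt} if it is a function with transitive domain, and
\[
g(x)=\bigcup\{\pow(g(y))\mid y\ein x\}
\]
for all $x$ in its domain.
All the quantifiers here are bounded, so this is a predicate on $\cV$.
Two attempts $g,g'$ agree on the intersection of their domains, by induction with $g$ and $g'$ as parameters.
Hence the predicate ``$g$ is an attempt with domain $\tau(x)$'' is single-valued.
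By \ref{P3}, it is the graph of a morphism $x\mapsto g_x$ defined on a predicate $D$ on $\cV$.

We show that $D$ is inductive.
Suppose $D(y)$ for all $y\ein x$.
By Proposition~\ref{propn:sets}(i), we may form $h=\bigcup\{g_y\mid y\ein x\}$.
This is an attempt, and its domain $\bigcup\{\tau(y)\mid y\ein x\}$ contains every element of $x$.
Add to $h$ the pair $\big(x,\bigcup\{\pow(h(y))\mid y\ein x\}\big)$.
The result is still a function, for if $x$ is in the domain of $h$, then the added value is $h(x)$.
It is thus an attempt with domain $\{x\}\cup\bigcup\{\tau(y)\mid y\ein x\}$, and this is $\tau(x)$ by the minimality property of $\tau$.
So $D(x)$ holds.
We conclude that $D=\cV$, and $\ell(x)=g_x(x)$ satisfies the recursion equation.

That equation shows that $x\subseteq x'$ implies $\ell(x)\subseteq\ell(x')$, and that a subset of an element of $\ell(x)$ is an element of $\ell(x)$.
If $y\subseteq\ell(y)$ for all $y\ein x$, then $x\subseteq\ell(x)$; so this holds for all $x$.
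In particular, $\ell(x)\subseteq\ell(\ell(x))$.
For the reverse inclusion, suppose inductively that $\ell(\ell(y))=\ell(y)$ for all $y\ein x$.
If $z\ein\ell(x)$, then $z\subseteq\ell(y)$ for some $y\ein x$.
Hence $\ell(z)\subseteq\ell(y)$, and $\pow(\ell(z))\subseteq\ell(x)$.
Taking the union over $z$ gives $\ell(\ell(x))\subseteq\ell(x)$.

Now let $\fS$ be Boolean.
With $b$ as a parameter, we prove the predicate
\[
\forall y\ein\tau(b).\ \ \ell(x)\subseteq\ell(y)\ \vee\ \ell(y)\ein\ell(x)
\]
by induction on $x$; taking $y=b$ then finishes the proof.
Let $y\ein\tau(b)$, and suppose $\ell(x)\not\subseteq\ell(y)$.
There is then $x'\ein x$ with $\pow(\ell(x'))\not\subseteq\ell(y)$.
For each $y'\ein y$, it follows that $\ell(x')\not\subseteq\ell(y')$.
Since $y'\ein\tau(b)$, the induction hypothesis gives $\ell(y')\ein\ell(x')$, and hence $\pow(\ell(y'))\subseteq\ell(x')$.
Taking the union over $y'$, we get $\ell(y)\subseteq\ell(x')$, and so $\ell(y)\ein\ell(x)$.
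\qed

\subsection{Proof of Proposition~\ref{propn:gbc}: class-sized categories}\label{proof:gbc}
This is the motivating example of \cite{Hel26a}; what must be checked is that no impredicative class comprehension is needed.
Strict pullbacks, arrow categories and cores are defined by formulas quantifying only over sets.
Given a SOF, use global choice to select one object from each isomorphism class in each fibre.
The full subcategory on the selected objects is a DOF collapse.

By Replacement, $\Set$ classifies exactly the DOFs whose fibres are sets.
These include the monic DOFs, and are closed under composition by Replacement and Union.
The functor $\Mon(\Set)^\iso\to\Set^\iso$ is equivalent to the DOF whose fibre over a set is its power set.
So $\Set$ is plentiful.

A cocone under $\Nv(X)$ consists of a functor $g\colon X^\iso\to Y$ and arrows $\gamma_f\colon g(x)\to g(y)$ for $f\colon x\to y$ in $X$.
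These preserve identities and composition, and are natural in isomorphisms of arrows.
Naturality gives $\gamma_f=g(f)$ for invertible $f$.
So cocones are just functors $X\to Y$, and their morphisms are natural transformations.
Thus $X$ is the quotient of its nerve.

Finally, let $C$ be a complete congruence.
Let $X$ be the category whose objects and arrows are the objects of $C_0$ and of $C_1$.
For an arrow $f$ of $X$, write $(u,v)\cdot f$ for its transport along the DOF $C_1\to C_0\times C_0$.
For $u\colon x\to y$ in $C_0$, put $\hat u=(\id,u)\cdot\id_x$.
Since the identities and composition of $C$ are functors, we have
\[
(\id,v)\cdot f=\hat vf,\qquad (u,\id)\cdot f=f\circ\big((u,\id)\cdot\id_x\big),\qquad (u,u)\cdot\id_x=\id_y.
\]
It follows that $u\mapsto\hat u$ is a functor $C_0\to X^\iso$, and that $(u,v)\cdot f=\hat vf\hat u^{-1}$.
Fullness of $C_0\to C_{\cong}$ now says that this functor is faithful, and essential surjectivity says that it is full.
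It is therefore an isomorphism, and by the formula for transport it extends to an isomorphism $C\cong\Nv(X)$.
We note for later use that $X$ and this isomorphism are natural in $C$.
\qed

\subsection{Proof of Proposition~\ref{propn:padded}: every topos occurs}\label{proof:padded}
Write $\cC=\cC_\bE$.

\subsubsection{Representable morphisms}
Representable morphisms are closed under composition, pseudo-pullback and products.
Call a pseudofunctor $\bE^\op\to\mathbf{Gpd}$ \emph{tame} if its presheaves $\operatorname{Iso}(x,x')$ are representable.
The core of a locally small object is tame, and so is $\bA$, since $\bE$ is locally cartesian closed.
We use the following \emph{cancellation rule}: given morphisms $k\colon A\to B$ and $h\colon B\to C$ with $B$ and $C$ tame, if $hk$ is representable, then so is $k$.
Indeed, the diagonal of $h$ is representable, as its fibres are fibres of the maps $\operatorname{Iso}(x,x')\to\operatorname{Iso}(hx,hx')$; and $k$ is a pullback of this diagonal followed by a pullback of $hk$.

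The morphism $\oplus\colon\bA\times\bA\to\bA$ is representable, its fibre over a group being the object of idempotent endomorphisms.
We also have:
\begin{itemize}
\item[$(\star)$] If $(X,J)$ is admissible, $Y$ is locally small, and $f\colon Y\to X$ is such that $f^\iso$ is representable, then $(Y,f^*J)$ is admissible.
\end{itemize}
The pairs $(\yo I,0)$ are admissible because $\bA$ is tame, and $\cC((\yo I,0),(X,J))\cong X(I)$.
Since we may always take $\lambda=0$, the forgetful 2-functor $\cC\to\cK$ is a surjective equivalence on hom-categories.

\subsubsection{Limits, cores and DOFs}
The terminal object is $(\yo1,0)$.
The product of $(X,J_X)$ and $(Y,J_Y)$ is $(X\times Y,J_X\oplus J_Y)$, which is admissible because $\oplus$ is representable.
The arrow object of $(X,J)$ is the pointwise $X^\to$, with the padding pulled back from $X\times X$.
It is admissible by $(\star)$, since $X$ is locally small.
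Testing with the objects $(\yo I,0)$, we see that $(f,\lambda)$ inverts all 2-cells if and only if $f$ pointwise inverts all arrows.
So $(X^\iso,J)$ is a core of $(X,J)$.

\begin{lem}\label{lem:dofs}
Let $(f,\lambda)\colon(X,J_X)\to(Y,J_Y)$ be a 1-cell of $\cC$.
\begin{enumerate}[(a)]
\item If it is an isofibration, then $f$ is pointwise an isofibration and $\lambda$ is a split epimorphism.
\item It is a DOF if and only if $f$ is pointwise a DOF and $\lambda$ is invertible. In this case, $f^\iso$ is representable.
\end{enumerate}
\end{lem}

\begin{proof}
The pointwise conditions on $f$ follow by testing with $(\yo I,0)$.

For (a), the graph $X^\iso\to X^\iso\times Y^\iso$ is representable by cancellation.
So $A=(X,J_X\oplus f^*J_Y)$ is admissible by $(\star)$.
The identity of $f$ is an invertible 2-cell from $(f,\lambda)\circ(\id,0)$ to $(f,\pi)$ in $\cC(A,(Y,J_Y))$, where $\pi$ is the second projection.
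Lift it to an invertible $\alpha\colon(\id,0)\Rightarrow(h,s)$.
Then $(h^*\lambda)s=\pi$, so $h^*\lambda$ is split epic.
Since $f\alpha$ is an identity, the isomorphism $h^*J_X\cong J_X$ induced by $\alpha$ identifies $h^*\lambda$ with $\lambda$.

For (b), suppose that $(f,\lambda)$ is a DOF, and let $\sigma$ be a section of $\lambda$.
The identity of $\id_X$ is a 2-cell $(\id,\id)\Rightarrow(\id,\sigma\lambda)$ lying over the identity of $(f,\lambda)$.
By uniqueness of lifts, $\sigma\lambda=\id$.
Conversely, if $f$ is pointwise a DOF, then 2-cells lift uniquely along $f$ in $\cK$; and if $\lambda$ is invertible, there is exactly one choice for the second component of the codomain of the lift.
Finally, when $\lambda$ is invertible, $J_Y\circ f^\iso\cong J_X$ is representable, and so $f^\iso$ is representable by cancellation.
\end{proof}

Now let $(f,\lambda)$ be an isofibration, and $(Z,J_Z)\to(Y,J_Y)$ any 1-cell.
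Let $P=X\times_YZ$, with the padding $J_P=J_X\times_{J_Y}J_Z$, all three terms being pulled back to $P$.
This pair has the universal property of the strict pullback, and $P$ is locally small.
We must show that $J_P$ is representable.

Put $K=\ker\lambda$.
By Lemma~\ref{lem:dofs}(a), we have $J_X\cong K\oplus f^*J_Y$ and $J_P\cong K\oplus J_Z$.
By the first isomorphism, the representable morphism $J_X$ factors through $(K,f)\colon X^\iso\to\bA\times Y^\iso$, which is thus representable by cancellation.
Since $f$ is pointwise an isofibration, $P^\iso$ is a pseudo-pullback of $X^\iso$ and $Z^\iso$ over $Y^\iso$.
So the first morphism in
\[
P^\iso\longrightarrow\bA\times Z^\iso\xrightarrow{\id\times J_Z}\bA\times\bA\xrightarrow{\ \oplus\ }\bA
\]
is a pseudo-pullback of $(K,f)$.
All three morphisms are therefore representable, and their composite is $J_P$.
Hence $\cC$ is corepita.

\subsubsection{The classifier}
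We use a variant of the Hofmann--Streicher construction \cite{HS97}; cf.\ \cite{Web07,Mes24}.
Let $\Lambda$ be the set of arrows of $\bE$.
Let $\rS(I)$ be the category of those presheaves on $\bE/I$ which are representable and whose values are subsets of $\Lambda$.
Precomposition makes $\rS$ an object of $\cK$.
We have $\rS(I)\simeq\bE/I$, and $\rS$ is locally small.

To pad $\rS$, we need an abelian group in $\bE$ into which $\Omega$ embeds.
We borrow the construction behind Barr's covering theorem.
Internally, for each $p\in\Omega$, the fixed points of $q\mapsto((q\to p)\to p)$ form a Boolean algebra $B_p$.
Let $R=\prod_pB_p$, an abelian group under symmetric difference.
The map $q\mapsto((q\to p)\to p)_p$ is injective.
Indeed, if $q$ and $q'$ have the same image, the component $p=q$ gives $q'\le((q'\to q)\to q)=q$, and symmetrically $q\le q'$.

For $F\in\rS(I)$, let $J_\rS(F)$ be the group of morphisms from $F$ to the presheaf represented by $I^*R$.
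This is a padding, and the associated group in $\bE/I$ is the exponential $R^F$.
There are monomorphisms $F\to\Omega^F\to R^F$, natural in isomorphisms and in $I$.
So $J_\rS$ factors as $\rS^\iso\to\bA'\to\bA$, where $\bA'$ is the tame pseudofunctor of abelian groups equipped with a subobject of their underlying object.
The second morphism is representable, with power objects as fibres.
The first has a retraction up to isomorphism, given by taking the subobject, and so is representable by cancellation.
Thus $(\rS,J_\rS)$ is admissible.

Let $\rS_*(I)$ consist of the pairs $(F,e)$ with $e\in F(\id_I)$.
Then $\rS_*\to\rS$ is pointwise a DOF, and its fibre over $F$ is the representable presheaf $F$.
With the padding pulled back from $\rS$, it is a DOF in $\cC$, by $(\star)$ and Lemma~\ref{lem:dofs}.

By the same two facts, $\DOF(X,J)$ is equivalent to the category of pointwise DOFs $f\colon Y\to X$ whose fibres $Y_x\colon g\mapsto f^{-1}(g^*x)$ are representable.
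Given such an $f$, choose a bijection of each set $f^{-1}(x)$ with a subset of $\Lambda$.
Then $x\mapsto Y_x$ is a morphism $X\to\rS$ in $\cK$ along which $\rS_*$ pulls back to $Y$.
Moreover, a modification between two morphisms $X\to\rS$ is the same thing as a morphism over $X$ between the two pullbacks.
Both amount to a map between the fibres over each $x$, compatible with restrictions and with the arrows of $X$.

So $\cC((X,J),\rS)\to\DOF(X,J)$ is an equivalence.
That is, $\rS$ is a DOF classifier for which every DOF is small.
Also, $\cC(\tm,\rS)\cong\rS(1)\simeq\bE$.

Only the last condition in the definition of ``plentiful'' remains.
A 2-cell into $\rS$ is stably monic exactly when its components are monic.
So $\Mon(\rS)$ is the full subobject of $\rS^\to$ on the monomorphisms, with the restricted padding.
This is admissible by $(\star)$, since being monic is expressible in the internal logic of $\bE/I$.
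Let $Q\to\rS^\iso$ be the pointwise DOF of pairs $(F,F')$ with $F'$ a representable subpresheaf of $F$.
Its fibres are represented by power objects, so it is a DOF in $\cC$ with the pulled-back padding.
Taking images and taking inclusions give mutually inverse equivalences between $\Mon(\rS)^\iso$ and $Q$ over $\rS^\iso$ in $\cK$.
Equip them with the projection $J_\rS(\mathrm{dom})\oplus J_\rS(\mathrm{cod})\to J_\rS(\mathrm{cod})$ and with the corresponding injection, respectively.
They then lie over $\rS^\iso$ in $\cC$, and they remain inverse equivalences, since 2-cells ignore paddings.
Thus $\rS$ is plentiful.

\subsubsection{Nerves and congruences}
A padding depends only on the core.
So a cocone under $\Nv(X,J)$ with vertex $(Y,J')$ is a cocone $(g,\gamma)$ in $\cK$ together with a homomorphism $J\to g^*J'$.
By \S\ref{proof:gbc}, applied pointwise, this is the same as a 1-cell $(X,J)\to(Y,J')$, and morphisms of cocones are the same as 2-cells.
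Hence every object is the quotient of its nerve.

Let $C$ be a complete congruence in $\cC$.
Evaluation at $I$, being represented by $(\yo I,0)$, preserves strict limits, DOFs and equivalences.
It takes $C_{\cong}$ to the full subgroupoid of $C_1(I)$ on the invertible arrows.
To see this, test the universal property of $C_{\cong}$ with $\yo I$ and with the product of $\yo I$ and the free-standing isomorphism, both of which are admissible with zero padding.
So each $C(I)$ is a complete congruence in $\Cat$.
By \S\ref{proof:gbc}, there is $X\in\cK$ with $C\cong\Nv(X)$ in $\cK$.

The hom-presheaves of $X$ are the fibres of the DOF $C_1\to C_0\times C_0$, which are representable by Lemma~\ref{lem:dofs}.
So $X$ is locally small, and the padding $J$ of $C_0\cong X^\iso$ makes it admissible.
For $k=1,2$, the vertex maps $C_k\to C_0$ identify the padding of $C_k$ with the direct sum of the $k+1$ pullbacks of $J$.
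For $k=1$ this is Lemma~\ref{lem:dofs}(b), and for $k=2$ it follows from the description of pullbacks.
The same is true of $\Nv(X,J)$.
In both diagrams, the action of each structure map on paddings is therefore determined by its composites with the vertex maps, which are again vertex maps.
Hence $C\cong\Nv(X,J)$ in $\cC$, and $\cC$ is groupoidant.
\qed

\begin{thebibliography}{AGLW09}

\bibitem[ABSS14]{ABSS14} S.~Awodey, C.~Butz, A.~Simpson and T.~Streicher, \emph{Relating first-order set theories, toposes and categories of classes}, Ann. Pure Appl. Logic \textbf{165} (2014), 428--502.

\bibitem[Acz88]{Acz88} P.~Aczel, \emph{Non-well-founded sets}, CSLI Lecture Notes 14, Stanford, 1988.

\bibitem[AGLW09]{AGLW09} S.~Awodey, N.~Gambino, P.~L.~Lumsdaine and M.~A.~Warren, \emph{Lawvere--Tierney sheaves in algebraic set theory}, J. Symbolic Logic \textbf{74} (2009), 861--890.

\bibitem[Car26]{Car26} M.~Carneiro, \emph{CIC + EM $\vdash$ Con(ZF): the consistency of ZF in type theory with excluded middle and no choice}, arXiv:2609.23143, 2026.

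\bibitem[Col73]{Col73} J.~C.~Cole, \emph{Categories of sets and models of set theory}, Proceedings of the Bertrand Russell Memorial Conference (Uldum, 1971), Leeds, 1973, 351--399.

\bibitem[Fel71]{Fel71} U.~Felgner, \emph{Comparison of the axioms of local and universal choice}, Fund. Math. \textbf{71} (1971), 43--62.

\bibitem[Fri73]{Fri73} H.~Friedman, \emph{The consistency of classical set theory relative to a set theory with intuitionistic logic}, J. Symbolic Logic \textbf{38} (1973), 315--319.

\bibitem[Fri78]{Fri78} H.~Friedman, \emph{Classically and intuitionistically provably recursive functions}, Higher Set Theory, Lecture Notes in Math. 669, Springer, 1978, 21--27.

\bibitem[FS85]{FS85} H.~Friedman and A.~\v{S}\v{c}edrov, \emph{The lack of definable witnesses and provably recursive functions in intuitionistic set theories}, Adv. Math. \textbf{57} (1985), 1--13.

\bibitem[Hel26a]{Hel26a} J.~Helfer, \emph{Internal 1-topoi in 2-topoi}, Theory Appl. Categ. \textbf{45} (2026), 779--862; arXiv:2407.19358.

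\bibitem[Hel26b]{Hel26b} J.~Helfer, \emph{Set-theoretic universes and paradoxes in 2-topoi}, arXiv:2607.28584, 2026.

\bibitem[HS97]{HS97} M.~Hofmann and T.~Streicher, \emph{Lifting Grothendieck universes}, unpublished note, 1997.

\bibitem[JM95]{JM95} A.~Joyal and I.~Moerdijk, \emph{Algebraic set theory}, London Math. Soc. Lecture Note Series 220, Cambridge University Press, 1995.

\bibitem[Joh02]{Joh02} P.~T.~Johnstone, \emph{Sketches of an elephant: a topos theory compendium}, Oxford Logic Guides 43--44, Oxford University Press, 2002.

\bibitem[LS86]{LS86} J.~Lambek and P.~J.~Scott, \emph{Introduction to higher order categorical logic}, Cambridge University Press, 1986.

\bibitem[Mes24]{Mes24} L.~Mesiti, \emph{2-classifiers via dense generators and Hofmann--Streicher universe in stacks}, arXiv:2401.16900, 2024.

\bibitem[Mit72]{Mit72} W.~Mitchell, \emph{Boolean topoi and the theory of sets}, J. Pure Appl. Algebra \textbf{2} (1972), 261--274.

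\bibitem[Osi74]{Osi74} G.~Osius, \emph{Categorical set theory: a characterization of the category of sets}, J. Pure Appl. Algebra \textbf{4} (1974), 79--119.

\bibitem[RSS20]{RSS20} E.~Rijke, M.~Shulman and B.~Spitters, \emph{Modalities in homotopy type theory}, Log. Methods Comput. Sci. \textbf{16} (2020), no.~1; arXiv:1706.07526.

\bibitem[Sco55]{Sco55} D.~Scott, \emph{Definitions by abstraction in axiomatic set theory}, Bull. Amer. Math. Soc. \textbf{61} (1955), 442.

\bibitem[Shu10]{Shu10} M.~Shulman, \emph{Stack semantics and the comparison of material and structural set theories}, arXiv:1004.3802, 2010.

\bibitem[Shu19]{Shu19} M.~Shulman, \emph{Comparing material and structural set theories}, Ann. Pure Appl. Logic \textbf{170} (2019), 465--504.

\bibitem[UF13]{UF13} The Univalent Foundations Program, \emph{Homotopy type theory: univalent foundations of mathematics}, Institute for Advanced Study, 2013.

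\bibitem[Web07]{Web07} M.~Weber, \emph{Yoneda structures from 2-toposes}, Appl. Categ. Structures \textbf{15} (2007), 259--323.

\end{thebibliography}

\end{document}
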